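\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\newtheorem{assumption}{Assumption}

\title{Confidence ellipsoids for stochastic variational inequalities over general convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a stochastic variational inequality over a polyhedron, Lu showed that linearizing the sample normal map at the sample solution gives an asymptotically exact confidence ellipsoid. We determine how far this extends to general closed convex sets, under a weaker regularity assumption on the true solution. For noise with a bounded density, the ellipsoid is exact for all problems with a given solution if and only if the Euclidean projector is approximately semismooth there. For semialgebraic sets it is exact at every solution, and no density is needed. For polyhedra, second-order cones and semidefinite cones the coverage error is $O(n^{-1/2})$, and this order is optimal. No method covers all convex sets. In every dimension $q\ge2$, a typical convex body admits no asymptotically exact confidence ellipsoids of diameter $O_p(n^{-1/2})$. For $q\ge3$ it admits no such convex regions of any shape.
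\end{abstract}

\section{Introduction}\label{s:intro}

We study confidence regions for a stochastic variational inequality (SVI) whose feasible set is an arbitrary nonempty closed convex set $S\subset\R^q$. The data are an open set $O\subset\R^q$, a random vector $\xi$, and a measurable map $F$ with values $F(x,\xi)\in\R^q$ for $x\in O$. With $f_0(x)=E[F(x,\xi)]$ and $N_S$ the normal cone mapping, the SVI is the inclusion
\[
0\in f_0(x)+N_S(x).
\]
Its sample average approximation (SAA) has $f_n(x)=n^{-1}\sum_{i=1}^nF(x,\xi^i)$ in place of $f_0$, where the $\xi^i$ are independent copies of $\xi$. Let $\Pi_S$ be the Euclidean projector onto $S$. Robinson's normal map \cite{Rob},
\[
f_S(z)=f(\Pi_S(z))+z-\Pi_S(z),
\]
turns the two problems into the equations $(f_0)_S(z)=0$ and $(f_n)_S(z)=0$. Solutions correspond through $x=\Pi_S(z)$ and $z=x-f(x)$. We denote the true solution by $z_0$ and an SAA solution by $z_n$, and their projections by $x_0$ and $x_n$. Random sets $R_n$ are \emph{asymptotically exact} at level $1-\alpha$ if $\Prob(z_0\in R_n)\to1-\alpha$.

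King and Rockafellar \cite{KR} obtained the limit law of SAA solutions, which is in general not normal. Following the dissertation of Demir \cite{Dem}, the papers \cite{LB,LuNew} built exact regions by estimating the piecewise linear map in that law. The work closest to ours is that of Lu \cite{Lu}. It assumes that $S$ is polyhedral and that the B-derivative of $(f_0)_S$ at $z_0$ is a homeomorphism. Its main result \cite[Theorem 3.3]{Lu} gives
\begin{equation}\label{e:lu}
-\sqrt n\,d(f_n)_S(z_n)(z_0-z_n)\Rightarrow\mN(0,\Sigma_0),
\end{equation}
where $\Sigma_0$ is the covariance matrix of $F(x_0,\xi)$. For nonsingular $\Sigma_0$ this leads to an exact region that is a single ellipsoid with high probability. Later work on individual intervals \cite{LLB,LL} keeps both hypotheses.

Other methods are available beyond polyhedra. Asymptotic normality holds under a smooth active manifold condition of strict complementarity type \cite{DDJ}. Subsampling \cite{PR} applies when $\sqrt n(z_n-z_0)$ has a limit law. For optimization problems, uniformly valid inference can be based on sample splitting \cite{TK} or on a quasi-unconstrained estimator \cite{Fry}. These results do not say when \eqref{e:lu} holds, or whether exact ellipsoids exist for every $S$. We answer both questions.

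First, Theorem \ref{t:main} extends \eqref{e:lu} to every set with a semismooth projector, and in particular to every semialgebraic set. It replaces the homeomorphism hypothesis by an error bound and a degree condition, so it is also new for polyhedra. If the noise has a bounded density, semismoothness is needed only in measure. Theorem \ref{t:iff} shows that this last condition is necessary. Theorem \ref{t:region} adds a rate for the coverage error, which is the optimal $n^{-1/2}$ for polyhedra, second-order cones and semidefinite cones. Like the results of \cite{Lu}, these statements are pointwise in the distribution of $\xi$.

Second, one may hope that some other construction gives exact ellipsoids of diameter $O_p(n^{-1/2})$ for every closed convex set. Theorem \ref{t:no} disproves this in every dimension $q\ge2$, already for a strongly convex quadratic program with Gaussian noise. For $q\ge3$ it excludes all convex regions. The distinction between the two cases is necessary, because exact rectangles do exist in the plane.

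The positive results rest on the observation that the symmetry property in \cite[Theorem 2.2]{Lu} is a case of the estimate behind the semismooth Newton method \cite{QS}. The negative result has two kinds of precedent. Projectors onto convex sets can fail to be directionally differentiable \cite{Sha,Zaj}. Hirano and Porter \cite{HP} showed that nondifferentiable functionals have no regular or locally unbiased estimators. Our obstruction is of a different kind, since it concerns pointwise coverage and disappears if convexity of the region is dropped.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $\B$ is the closed unit ball, and $\vol$ is Lebesgue measure. The letter $c$ denotes constants that do not depend on $n$ and may change from line to line. We write $\Rightarrow$ for weak convergence and $\chi^2_q(\alpha)$ for the upper $\alpha$-quantile of the $\chi^2_q$ law. A set is \emph{meager} if it is a countable union of nowhere dense sets, and \emph{residual} if its complement is meager.

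Section \ref{s:proj} treats projectors, Section \ref{s:lim} proves the limit theorem, and Section \ref{s:reg} applies it to confidence regions. Section \ref{s:no} proves the nonexistence theorem. Section \ref{s:ex} gives examples that show the results to be sharp.

\section{Euclidean projectors}\label{s:proj}

This section introduces the conditions on $\Pi_S$ used later, and then describes the projector of a typical convex body.

The projector is nonexpansive, so the set $\cD$ of points at which it is differentiable has full measure. Let $\partial_B\Pi_S(z)$ be the set of all limits of $d\Pi_S(z^k)$ with $z^k\to z$ in $\cD$. Fix $z_0$ and put
\[
\varrho(z)=\|\Pi_S(z)-\Pi_S(z_0)-d\Pi_S(z)(z-z_0)\|,\qquad z\in\cD .
\]
For $\gamma\in(0,1]$, consider the following conditions at $z_0$.
\begin{description}
\item[(SS)] $\varrho(z)=o(\|z-z_0\|)$ as $z\to z_0$ in $\cD$.
\item[(SS$_\gamma$)] $\varrho(z)=O(\|z-z_0\|^{1+\gamma})$ as $z\to z_0$ in $\cD$.
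\item[(AS)] For each $\epsilon>0$, \ $\lim_{t\downarrow0}t^{-q}\vol\{z\in\cD:\|z-z_0\|\le t,\ \varrho(z)>\epsilon t\}=0$.
\end{description}
The first two are semismoothness and semismoothness of order $\gamma$, without the customary requirement of directional differentiability. By passing to limits, they give the same estimates at all $z$ near $z_0$ with any element of $\partial_B\Pi_S(z)$ in place of $d\Pi_S(z)$. We call (AS) \emph{approximate semismoothness}. Clearly (SS$_\gamma$) implies (SS), and (SS) implies (AS). The next proposition collects known cases.

\begin{proposition}\label{p:cases}
\begin{enumerate}
\item[(a)] If $S$ is a product of polyhedra, second-order cones and semidefinite cones, then {\rm(SS$_1$)} holds at every point.
\item[(b)] If $S$ is definable in an o-minimal structure, then {\rm(SS)} holds at every point. If $S$ is semialgebraic, then at every point {\rm(SS$_\gamma$)} holds for some $\gamma>0$.
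\item[(c)] For every closed convex $S$, {\rm(AS)} holds at almost every point.
\end{enumerate}
\end{proposition}

\begin{proof}
For a polyhedron, $\Pi_S$ is affine on each of finitely many closed cells, and every cell that comes close enough to $z_0$ contains $z_0$. Hence $\varrho=0$ near $z_0$. The two cones are treated in \cite{CSS,SS}, and projection onto a product acts factor by factor. Part (b) is the theorem of \cite{BDL} that locally Lipschitz definable maps are semismooth, and of some positive order if they are semialgebraic. It applies because $\Pi_S$ is definable whenever $S$ is. Finally, (AS) holds at each $z_0\in\cD$ that is a Lebesgue point of $d\Pi_S$.
\end{proof}

Now let $q\ge2$ and write $h=(h',h_q)$ with $h'\in\R^{q-1}$. Let $\cP$ be the set of Lipschitz gradient maps $\pi=\nabla\phi$ on $\R^{q-1}$ such that $\pi(0)=0$ and $\frac14I\preceq d\pi\preceq\frac34I$ almost everywhere. This set is convex, and it is compact and metrizable under locally uniform convergence. The nonempty compact convex subsets of $\R^q$ form a complete space under the Hausdorff metric. The following lemma, used in Section \ref{s:no}, says that every member of $\cP$ appears when a typical projector is magnified.

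\begin{lemma}\label{l:generic}
There is a residual family $\cS$ of compact convex sets with the following property. For $S\in\cS$, $z\in\mathbb{Q}^q\setminus S$ and $\pi\in\cP$, there are integers $n_k\to\infty$ and orthogonal matrices $U_k$ such that, locally uniformly in $h$,
\begin{equation}\label{e:blow}
\sqrt{n_k}\,U_k^T\big[\Pi_S(z+U_kh/\sqrt{n_k})-\Pi_S(z)\big]\to(\pi(h'),0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$, $\pi$ and an integer $m$. Consider the sets $S$ for which either $z\in\Int S$, or there are $n\ge m$ and an orthogonal $U$ that make the error in \eqref{e:blow} less than $1/m$ on $m\B$. This family is open, since $\Pi_S$ depends continuously on $S$, uniformly on bounded sets. We show that it is dense. The lemma then follows by intersecting over rational $z$, all $m$, and a countable dense subset of $\cP$.

Take any $S$ and a small $\epsilon>0$. If $z\in S$, then $S+\epsilon\B$ is in the family. Otherwise, after a rigid motion, $\Pi_S(z)=-\epsilon e_q$ and $z=\tau e_q$ with $\tau>0$. Thus $S\subset\{x:x_q\le-\epsilon\}$. Write $\pi=\nabla\phi$ with $\phi(0)=0$, and put $\psi=\phi^*-\frac12\|\cdot\|^2$, where $\phi^*$ is the convex conjugate. Since $\pi$ is $\frac34$-Lipschitz, $\psi$ is convex. It is also $C^1$, with $\psi(0)=0$ and $\nabla\psi(\pi(w))=w-\pi(w)$. For $t>0$ define
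\[
T_t=\{x:x_q\le-t^2\psi(x'/t)/\tau\},\qquad S_t=\conv\big(S\cup(T_t\cap\epsilon\B)\big).
\]
Then $S\subset S_t\subset S+2\epsilon\B$. For $h\in m\B$ put
\[
x(h)=\big(t\pi(h'),\,-t^2\psi(\pi(h'))/\tau\big),\qquad
v(h)=(\tau+th_q)\big(t(h'-\pi(h'))/\tau,\,1\big).
\]
For small $t$, the point $x(h)$ lies in $\epsilon\B$ and on the boundary of $T_t$, and $v(h)$ is an outer normal to $T_t$ there. Also $\ip{v(h)}{s-x(h)}\le-\tau\epsilon+O(t)<0$ for all $s\in S$. Hence $\Pi_{S_t}(x(h)+v(h))=x(h)$. Since $x(h)+v(h)=z+th+O(t^2)$, nonexpansiveness gives
\[
\Pi_{S_t}(z+th)=t(\pi(h'),0)+O(t^2)
\]
uniformly on $m\B$. So $S_t$ is in the family when $t=n^{-1/2}$ and $n$ is large.
\end{proof}

\section{Limiting properties}\label{s:lim}

This section proves the extension of \eqref{e:lu} and shows that the matrix in it is invertible. Assumption \ref{a1} is the smoothness hypothesis of \cite{Lu}. Assumption \ref{a2} replaces the homeomorphism hypothesis.

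\begin{assumption}\label{a1}
For each $x\in O$, both $F(x,\xi)$ and $d_xF(x,\xi)$ are square integrable. Almost surely $F(\cdot,\xi)$ is continuously differentiable on $O$, and it and its derivative have a square integrable Lipschitz constant $\beta(\xi)$ on $O$.
\end{assumption}

\begin{assumption}\label{a2}
The point $z_0$ satisfies $(f_0)_S(z_0)=0$. There are $r,\kappa>0$ such that, with $Z=z_0+r\B$ and $X=x_0+r\B\subset O$,
\begin{enumerate}
\item[(a)] $\|z-z_0\|\le\kappa\|(f_0)_S(z)\|$ for all $z\in Z$;
\item[(b)] the Brouwer degree of $(f_0)_S$ on $\Int Z$ at $0$ is nonzero.
\end{enumerate}
\end{assumption}

In the setting of \cite{Lu}, $(f_0)_S(z_0+\cdot)$ differs from a piecewise linear homeomorphism by a map whose Lipschitz constant near $0$ is arbitrarily small. So Assumption \ref{a2} holds for small $r$, and so does the stronger inequality
\begin{equation}\label{e:strong}
\|z-\tilde z\|\le\kappa\|(f_0)_S(z)-(f_0)_S(\tilde z)\|,\qquad z,\tilde z\in Z.
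\end{equation}

If $f_0$ is monotone on $X$, then (b) follows from (a). To see this, write $x=\Pi_S(z)$, $v=z-x$ and $v_0=z_0-x_0$. Then
\[
(1-t)(f_0)_S(z)+t(z-z_0)=(1-t)(f_0(x)-f_0(x_0))+t(x-x_0)+(v-v_0).
\]
Taking the scalar product with $x-x_0$ shows that, for $0<t\le1$, this vanishes only at $z_0$. Hence the degree is $1$.

Some results also use the following assumption.

\begin{assumption}\label{a3}
The random vectors $F(x,\xi)$, $x\in X$, have Lebesgue densities bounded by a common constant.
\end{assumption}

This assumption can always be enforced by adding independent $\mN(0,\epsilon I)$ noise to each observation of $F$. Doing so leaves $f_0$ and $z_0$ unchanged and replaces $\Sigma_0$ by $\Sigma_0+\epsilon I$.

SAA solutions need not be unique under Assumption \ref{a2}. Let $z_n$ be any measurable choice of a zero of $(f_n)_S$ in $Z$, and any point of $Z$ if there is none. Let $J_n=d\Pi_S(z_n)$ if $z_n\in\cD$, and otherwise let $J_n$ be any measurable choice from $\partial_B\Pi_S(z_n)$. Define
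\[
V_n=df_n(x_n)J_n+I-J_n,\qquad Y_n=\sqrt n\,(f_n(x_0)-f_0(x_0)),
\]
\[
\varrho_n=\|x_n-x_0-J_n(z_n-z_0)\|,\qquad \Delta_n=\sup_{x\in X}\|df_n(x)-df_0(x)\|.
\]
Thus $V_n=d(f_n)_S(z_n)$ whenever $z_n\in\cD$. The first lemma reduces the limit theorem to an estimate of $\varrho_n$.

\begin{lemma}\label{l:local}
Suppose that Assumptions \ref{a1} and \ref{a2} hold. Then $\Prob(\Delta_n>\delta)=O(1/n)$ for each $\delta>0$. There are events $\cA_n$ of probability $1-O(1/n)$ on which $(f_n)_S$ is $c$-Lipschitz on $Z$, $(f_n)_S(z_n)=0$, and
\begin{gather}
\sqrt n\,\|z_n-z_0\|\le2\kappa\|Y_n\|,\label{e:rootn}\\
\|\sqrt n\,V_n(z_0-z_n)-Y_n\|\le c\sqrt n\,(\varrho_n+\|z_n-z_0\|^2).\label{e:key}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bar\beta_n=n^{-1}\sum_i\beta(\xi^i)$. The number $\Delta_n$ is at most the maximum of $\|df_n-df_0\|$ over a finite $\epsilon$-net of $X$, plus $\epsilon(\bar\beta_n+E\beta)$. Chebyshev's inequality gives the first claim. It also gives probability $1-O(1/n)$ to
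\[
\cA_n=\{\Delta_n\le1/(2\kappa),\ \|Y_n\|<r\sqrt n/(2\kappa),\ \bar\beta_n\le E\beta+1\}.
\]
Since $\Pi_S(Z)\subset X$, on this event $(f_n)_S$ is $c$-Lipschitz on $Z$ and
\[
\|(f_n)_S(z)-(f_0)_S(z)\|\le n^{-1/2}\|Y_n\|+\|z-z_0\|/(2\kappa),\qquad z\in Z.
\]
On the boundary of $Z$ the right side is less than $r/\kappa\le\|(f_0)_S(z)\|$. So $(f_n)_S$ has nonzero degree and has a zero in $Z$. Taking $z=z_n$ and using Assumption \ref{a2}(a) gives \eqref{e:rootn}.

Next, $n^{-1/2}Y_n=(f_n)_S(z_0)=(f_n)_S(z_0)-(f_n)_S(z_n)$. Therefore
\begin{align*}
V_n(z_0-z_n)-n^{-1/2}Y_n={}&(df_n(x_n)-I)\,[x_n-x_0-J_n(z_n-z_0)]\\
&-[f_n(x_0)-f_n(x_n)-df_n(x_n)(x_0-x_n)].
\end{align*}
We have $\|df_n(x_n)\|\le\bar\beta_n$, and the last bracket has norm at most $\bar\beta_n\|x_n-x_0\|^2$. This proves \eqref{e:key}.
\end{proof}

To use (AS) we must know that $z_n$ avoids small sets. The next proof is a covering argument of the kind used for Bulinskaya's lemma; see \cite{AW}. It uses a theorem of Bobkov and Chistyakov \cite[Theorem 1]{BC}: if $M(\cdot)$ denotes the essential supremum of the density, then independent random vectors in $\R^q$ satisfy $M(\sum_i\eta_i)^{-2/q}\ge e^{-1}\sum_iM(\eta_i)^{-2/q}$. Under Assumption \ref{a3} it follows that
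\begin{equation}\label{e:dens}
M\big((f_n)_S(z)\big)\le c\,n^{q/2}\quad\text{for each fixed }z\in Z.
\end{equation}

\begin{lemma}\label{l:anti}
Under Assumptions \ref{a1}--\ref{a3}, every Borel set $A\subset Z$ satisfies
\[
\Prob(\cA_n\cap\{z_n\in A\})\le c\,n^{q/2}\vol(A),
\]
with $c$ independent of $A$.
\end{lemma}

\begin{proof}
Cover $A$ by countably many cubes $Q_i$ that meet it, and pick $a_i\in A\cap Q_i$. If $\cA_n$ occurs and $z_n\in Q_i$, then $\|(f_n)_S(a_i)\|\le c\diam Q_i$. By \eqref{e:dens} this has probability at most $c\,n^{q/2}\vol(Q_i)$. Sum over $i$ and take the infimum over covers.
\end{proof}

We can now prove the limit theorem. It does not require $\sqrt n(z_n-z_0)$ to have a limit law.

\begin{theorem}\label{t:main}
Let $S$ be closed and convex, and suppose that Assumptions \ref{a1} and \ref{a2} hold. Suppose also that either
\begin{enumerate}
\item[(i)] {\rm(SS)} holds at $z_0$, or
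\item[(ii)] {\rm(AS)} holds at $z_0$ and Assumption \ref{a3} holds.
\end{enumerate}
Then $\sqrt n\,V_n(z_0-z_n)-Y_n\to0$ in probability. Consequently,
\[
-\sqrt n\,V_n(z_0-z_n)\Rightarrow\mN(0,\Sigma_0).
\]
\end{theorem}

\begin{proof}
The central limit theorem gives $Y_n\Rightarrow\mN(0,\Sigma_0)$, so $\sqrt n(z_n-z_0)$ is tight by \eqref{e:rootn}. By \eqref{e:key} it suffices to show that $\sqrt n\varrho_n\to0$ in probability. In case (i) this follows from tightness. In case (ii), Lemma \ref{l:anti} shows that $z_n\in\cD$ almost surely on $\cA_n$. For $\epsilon,M>0$ it also bounds $\Prob(\sqrt n\varrho_n>\epsilon)$ by
\begin{multline*}
\Prob(\cA_n^c)+\Prob(2\kappa\|Y_n\|>M)\\
+c\,n^{q/2}\vol\{z\in\cD:\|z-z_0\|\le M/\sqrt n,\ \varrho(z)>\epsilon/\sqrt n\}.
\end{multline*}
The last term tends to zero by (AS). Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

Theorem \ref{t:main} contains \cite[Theorem 3.3]{Lu}. For polyhedral $S$ and $z_n$ near $z_0$, the vector $V_n(z_0-z_n)$ equals the directional derivative in \eqref{e:lu}. Moreover, $\sqrt n(f_0)_S(z_n)=-Y_n+o_p(1)$. So whenever $\Pi_S$ is B-differentiable at $z_0$ we also obtain the other assertion of that theorem,
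\[
\sqrt n\,\|d(f_0)_S(z_0)(z_n-z_0)+V_n(z_0-z_n)\|\to0\quad\text{in probability}.
\]

The following proposition extends \cite[Proposition 3.5]{Lu}. It needs no condition on $S$, and under Assumption \ref{a3} it does not need $(f_0)_S$ to be injective.

\begin{proposition}\label{p:inv}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, together with either \eqref{e:strong} or Assumption \ref{a3}. Then $V_n$ is invertible with probability tending to one, and $\|V_n^{-1}\|=O_p(1)$.
\end{proposition}

\begin{proof}
Let $\sigma(\cdot)$ denote the least singular value. The matrix $V_n$ is within $\Delta_n$ of $df_0(x_n)J_n+I-J_n$, which is a limit of Jacobians of $(f_0)_S$. Under \eqref{e:strong} this gives $\sigma(V_n)\ge1/\kappa-\Delta_n$ whenever $z_n\in\Int Z$, and the claim follows.

Now suppose that Assumption \ref{a3} holds. Fix $M>0$ and $\delta\in(0,1)$, and let $B$ be the open ball of radius $M/\sqrt n$ about $z_0$, with $n$ so large that $B\subset Z$. Put
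\[
A=\{z\in B\cap\cD:\sigma(d(f_0)_S(z))\le2\delta\}.
\]
By Vitali's covering theorem, $A$ is covered up to a null set by disjoint balls $a_i+r_i\B\subset B$ with $a_i\in A$, on each of which $(f_0)_S$ is within $\delta r_i$ of its linearization at $a_i$. If $\cA_n$ occurs, $\Delta_n\le\delta$ and $z_n\in a_i+r_i\B$, then
\[
(f_n)_S(a_i)=(f_n)_S(a_i)-(f_n)_S(z_n)\in d(f_0)_S(a_i)(r_i\B)+2\delta r_i\B .
\]
The set on the right is deterministic and has volume at most $c\delta r_i^q$. By \eqref{e:dens}, and by Lemma \ref{l:anti} for the null set,
\[
\Prob(\cA_n\cap\{\Delta_n\le\delta,\ z_n\in A\})\le c\,\delta\,n^{q/2}\sum_ir_i^q\le c\,\delta M^q .
\]
If instead $z_n\in(B\cap\cD)\setminus A$ and $\Delta_n\le\delta$, then $\sigma(V_n)\ge\delta$. Hence
\[
\limsup_n\Prob(\sigma(V_n)<\delta)\le c\,\delta M^q+\sup_n\Prob(2\kappa\|Y_n\|\ge M),
\]
with $c$ independent of $\delta$ and $M$. Choose $M$ large and then $\delta$ small.
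\end{proof}

\section{Confidence regions}\label{s:reg}

This section turns Theorem \ref{t:main} into confidence regions, bounds their coverage error, and proves that (AS) is necessary. Let $\Sigma_n$ be the sample covariance matrix of $F(x_n,\xi^1),\dots,F(x_n,\xi^n)$, with divisor $n$. As in \cite{Lu}, define
\begin{equation}\label{e:region}
R_n(\alpha)=\{z\in\R^q:\ n\|\Sigma_n^{-1/2}V_n(z-z_n)\|^2\le\chi^2_q(\alpha)\},
\end{equation}
and take this set to be empty if $\Sigma_n$ is singular.

For the rate we use the Berry--Esseen theorem for convex sets \cite{Ben}. It states that a normalized sum of $n$ independent copies of a centered random vector with identity covariance and finite third moment gives each convex set its standard normal probability up to an error $c\,n^{-1/2}$. Our treatment of the nonlinear remainder is in the spirit of the randomized concentration inequalities in \cite{SZ}.

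\begin{theorem}\label{t:region}
Suppose that the hypotheses of Theorem \ref{t:main} hold and that $\Sigma_0$ is nonsingular.
\begin{enumerate}
\item[(a)] For each $\alpha\in(0,1)$, $\Prob(z_0\in R_n(\alpha))\to1-\alpha$.
\item[(b)] If \eqref{e:strong} or Assumption \ref{a3} holds, then $R_n(\alpha)$ is a nondegenerate ellipsoid with probability tending to one, and its diameter is $O_p(n^{-1/2})$.
\item[(c)] If {\rm(SS$_\gamma$)} holds at $z_0$, and $F(x_0,\xi)$ and $\beta(\xi)$ have finite fourth moments, then
\[
\sup_{0<\alpha<1}\big|\Prob(z_0\in R_n(\alpha))-(1-\alpha)\big|=O(n^{-\gamma/2}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\eta_i=F(x_0,\xi^i)-f_0(x_0)$ and $H_n=n^{-1/2}\sum_i(\eta_i\eta_i^T-\Sigma_0)$. The sample covariance matrix at $x_0$ is $\Sigma_0+n^{-1/2}H_n-n^{-1}Y_nY_n^T$. Replacing $x_0$ by $x_n$ changes the sample standard deviation in any unit direction by at most $(n^{-1}\sum_i\beta(\xi^i)^2)^{1/2}\|x_n-x_0\|$. Hence $\Sigma_n\to\Sigma_0$ in probability. Parts (a) and (b) now follow from Theorem \ref{t:main} and Proposition \ref{p:inv}.

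For (c), fix a small $\epsilon>0$ and intersect $\cA_n$ with the event
\[
n^{-1}\textstyle\sum_i\beta(\xi^i)^2\le E\beta^2+1,\qquad \|Y_n\|+\|H_n\|\le\epsilon\sqrt n .
\]
The intersection has probability $1-O(1/n)$. On it we have $\|\Sigma_n-\Sigma_0\|\le c\,n^{-1/2}(\|Y_n\|+\|H_n\|)$, so $\Sigma_n\succeq\Sigma_0/2$ if $\epsilon$ is small enough. Also, \eqref{e:rootn}, \eqref{e:key} and (SS$_\gamma$) give
\[
\|\sqrt n\,V_n(z_0-z_n)-Y_n\|\le c\,n^{-\gamma/2}\|Y_n\|^{1+\gamma}.
\]
Write $T_n=(Y_n,H_n)$ and $\epsilon_n=c\,n^{-\gamma/2}$. On the same event it follows that
\[
\|\sqrt n\,\Sigma_n^{-1/2}V_n(z_0-z_n)-\Sigma_0^{-1/2}Y_n\|\le\epsilon_n(1+\|T_n\|^2).
\]
Let $a=\chi_q^2(\alpha)^{1/2}$. The Berry--Esseen theorem gives $\Prob(\|\Sigma_0^{-1/2}Y_n\|\le a)=1-\alpha+O(n^{-1/2})$, uniformly in $\alpha$. It remains to bound the probability that
\begin{equation}\label{e:shell}
\big|\,\|\Sigma_0^{-1/2}Y_n\|-a\,\big|\le\epsilon_n(1+\|T_n\|^2).
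\end{equation}

Split $T_n=T'+T''$ into the contributions of the first $\lfloor n/2\rfloor$ observations and of the others. If \eqref{e:shell} holds, then it also holds with $\|T_n\|^2$ replaced by one of $4\|T'\|^2$ and $4\|T''\|^2$. Consider the first case; the second is symmetric. Given the first half of the sample, the event says that the standardized sum of the remaining $\eta_i$ lies in a fixed spherical shell of width at most $c\epsilon_n(1+4\|T'\|^2)$. A shell is a difference of two balls, and its standard normal measure is at most a dimensional constant times its width. The conditional probability is therefore at most $c\,n^{-1/2}+c\epsilon_n(1+4\|T'\|^2)$. Since $E\|T'\|^2$ is bounded, taking expectations proves (c).
\end{proof}

For the converse we use the family of problems
\begin{equation}\label{e:model}
F(x,\xi)=2x-\xi,\qquad \xi\sim\mN(G(z_0),\Sigma),\qquad G(z)=z+\Pi_S(z),
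\end{equation}
with $\Sigma$ positive definite. These are the optimality conditions for minimizing $\|x\|^2-E\ip{\xi}{x}$ over $S$. The map $G$ is $2$-Lipschitz and satisfies $\ip{G(z)-G(\tilde z)}{z-\tilde z}\ge\|z-\tilde z\|^2$, so it is a homeomorphism of $\R^q$ with nonexpansive inverse. The true solution is $z_0$, and the SAA solution is $z_n=G^{-1}(\bar\xi_n)$, where $\bar\xi_n$ is the sample mean. Assumptions \ref{a1}--\ref{a3} and \eqref{e:strong} all hold.

\begin{theorem}\label{t:iff}
Let $S$ be closed and convex, and let $z_0\in\R^q$. The following are equivalent.
\begin{enumerate}
\item[(1)] {\rm(AS)} holds at $z_0$.
\item[(2)] For every problem that satisfies Assumptions \ref{a1}--\ref{a3} with solution $z_0$, the regions \eqref{e:region} are asymptotically exact at every level.
\item[(3)] For every $\Sigma$ in \eqref{e:model}, the regions \eqref{e:region} are asymptotically exact at every level.
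\end{enumerate}
\end{theorem}

\begin{proof}
Assumption \ref{a3} makes $\Sigma_0$ nonsingular, so (1) implies (2) by Theorem \ref{t:region}. Clearly (2) implies (3).

Assume (3). Let $g_n(h)=\sqrt n[G(z_0+h/\sqrt n)-G(z_0)]$. For almost every $y$ define $\tau_n(y)=dg_n(h)h$, where $h=g_n^{-1}(y)$. This function does not depend on $\Sigma$. We have $\|\tau_n(y)\|\le2\|y\|$ and $\|y\|\le2\|h\|$, while $\ip{\tau_n(y)+y}{h}\ge2\|h\|^2$. The last two inequalities give
\begin{equation}\label{e:plus}
\|\tau_n(y)+y\|\ge\|y\|.
\end{equation}
In \eqref{e:model} we have $\sqrt n\,V_n(z_n-z_0)=\tau_n(Y)$, where $Y=\sqrt n(\bar\xi_n-G(z_0))\sim\mN(0,\Sigma)$. Since $\Sigma_n\to\Sigma$, (3) says that $\tau_n(Y)^T\Sigma^{-1}\tau_n(Y)\Rightarrow\chi^2_q$ for every $\Sigma$.

Fix a positive definite matrix $P$. Let $Y\sim\mN(0,P^{-1})$, $a_n=\tau_n(Y)^TP\tau_n(Y)$ and $b=Y^TPY$. The case $\Sigma=P^{-1}$ gives $Ee^{-2a_n}\to Ee^{-2b}$. The law $\mN(0,(3P)^{-1})$ has density $3^{q/2}e^{-b}$ relative to $\mN(0,P^{-1})$, so the case $\Sigma=(3P)^{-1}$ gives $Ee^{-a_n-b}\to Ee^{-2b}$. Thus
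\[
E(e^{-a_n}-e^{-b})^2\to0.
\]
It follows that $\tau_n(y)^TP\tau_n(y)-y^TPy\to0$ in Lebesgue measure on bounded sets. Finitely many such $P$ span the symmetric matrices, so $\tau_n(y)\tau_n(y)^T-yy^T\to0$ in the same sense. The Frobenius norm of this matrix is at least $\|\tau_n(y)-y\|\,\|\tau_n(y)+y\|/\sqrt2$. By \eqref{e:plus}, $\tau_n(y)-y\to0$ in measure on bounded sets.

Finally, $\|\tau_n(y)-y\|=\sqrt n\,\varrho(z_0+h/\sqrt n)$ for $y=g_n(h)$. We have $g_n(\B)\subset2\B$, and $g_n^{-1}$ does not increase volume. So the limit in (AS) holds along $t=n^{-1/2}$. Consecutive values of $t$ have bounded ratio, and (AS) follows.
\end{proof}

\section{Nonexistence of exact convex regions}\label{s:no}

Theorem \ref{t:iff} concerns one construction. This section shows that for a typical $S$ every construction fails. We use \eqref{e:model} with $\Sigma=I$, and write $\Prob_z$ for the law of the sample when the true solution is $z$.

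Let $\cC$ be the space of closed convex subsets of $\R^q$, including the empty set, under Painlev\'e--Kuratowski convergence. We use the following standard facts \cite[Chapter 4]{RW}. The space $\cC$ is compact and metrizable, and the diameter is lower semicontinuous on it. If $C_k\to C$, then $1_{C_k}(h)\to1_C(h)$ for every $h$ off the boundary of $C$. If in addition $C$ is nonempty and bounded, the convergence holds in the Hausdorff metric.

A \emph{convex procedure} is a sequence of random elements $R_n$ of $\cC$, where $R_n$ is computed from $\xi^1,\dots,\xi^n$ and independent auxiliary randomness. It may depend on $S$ in any way. For $q=2$, we call a set \emph{elliptical} if it lies in the closure in $\cC$ of the family of solid ellipses. A bounded elliptical set is either empty or an affine image of a disc.

\begin{theorem}\label{t:no}
Let $q\ge2$, let $S$ belong to the residual family $\cS$ of Lemma \ref{l:generic}, and let $\alpha\in(0,1)$. Let $(R_n)$ be any convex procedure, with elliptical values if $q=2$. Then the set $\cG$ of points $z\notin S$ that satisfy both
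\[
\Prob_z(z\in R_n)\to1-\alpha\qquad\text{and}\qquad\diam R_n=O_p(n^{-1/2})\ \text{ under }\Prob_z
\]
is meager. In particular, every open set disjoint from $S$ contains, if nonempty, true solutions at which the procedure fails.
\end{theorem}

By Proposition \ref{p:cases}(c) and Theorem \ref{t:region}, the ellipsoid \eqref{e:region} has both properties at almost every $z$. Theorem \ref{t:no} says that the exceptional set cannot be removed.

The proof has three steps. If $\cG$ is not meager, we first obtain exact regions in a Gaussian limit problem for every $\pi\in\cP$. We then perturb $\pi$ by oscillations that the boundary of a convex set cannot follow. This forces the derivatives of the coverage probability in the mean to vanish, one order at a time. Analyticity then contradicts the boundedness of the regions.

For $\pi\in\cP$ put $g_\pi(h)=h+(\pi(h'),0)$. A \emph{rule} is a probability measure $\mu$ on $\R^q\times\cC$ whose first marginal is $\mN(0,I)$. Rules form a compact metrizable set under weak convergence. Define
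\[
\ell(y,\theta)=e^{\ip y\theta-\|\theta\|^2/2},\qquad p_\mu(h,\theta)=\int\ell(y,\theta)1_C(h)\,d\mu(y,C).
\]
Thus $p_\mu(h,\theta)$ is the probability of covering $h$ when the observation $y$ has mean $\theta$. It is an entire function of $\theta$. For bounded $\theta$, each $\theta$-derivative of $\ell$ is bounded by $ce^{c\|y\|}$.

\begin{lemma}\label{l:cont}
Let $\mu_k\to\mu$ be rules, and let $g_k\to g$ be continuous maps that converge locally uniformly. For each partial derivative $D$ in $\theta$, of any order,
\[
Dp_{\mu_k}(h,g_k(h))\to Dp_\mu(h,g(h))
\]
for almost every $h$ and in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
By Skorokhod's theorem, realize the rules as the laws of $(y_k,C_k)\to(y,C)$, with almost sure convergence. Boundaries of convex sets are null. So by Fubini's theorem, for almost every $h$ we have $1_{C_k}(h)\to1_C(h)$ almost surely. The fixed normal marginal gives uniform integrability, and bounds that are locally uniform in $h$.
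\end{proof}

Given positive numbers $r_1,r_2,\dots$, let $\cM$ be the set of rules with
\[
\mu(\diam C>r_m)\le1/m\quad\text{for all }m,
\]
and, if $q=2$, with $C$ elliptical almost surely. This set is compact. For $j\ge0$, let $\cE_j(\pi)$ consist of those $\mu\in\cM$ such that, for almost every $h$,
\[
p_\mu(h,g_\pi(h))=1-\alpha,\qquad \partial_{\theta_1}^ip_\mu(h,g_\pi(h))=0\quad(1\le i\le j).
\]
By Lemma \ref{l:cont}, the set $\{(\pi,\mu):\mu\in\cE_j(\pi)\}$ is compact.

\begin{lemma}\label{l:reduce}
In the setting of Theorem \ref{t:no}, suppose that $\cG$ is not meager. Then the numbers $r_m$ can be chosen so that $\cE_0(\pi)\ne\emptyset$ for every $\pi\in\cP$.
\end{lemma}

\begin{proof}
A countable union of meager sets is meager. We can therefore choose inductively nonmeager sets $\cG\supset\cG_1\supset\cG_2\supset\cdots$, numbers $r_m$ and increasing integers $N_m$ such that, for $z\in\cG_m$ and $n\ge N_m$,
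\begin{equation}\label{e:baire}
|\Prob_z(z\in R_n)-(1-\alpha)|\le1/m,\qquad \Prob_z(\sqrt n\diam R_n>r_m)\le1/m.
\end{equation}
The closure of $\cG_m$ contains an open ball $B_m$ disjoint from $S$.

For fixed $n$, the law of the sample is continuous in $z$ in total variation. So the second inequality in \eqref{e:baire} extends to the closure of $\cG_m$. By Fatou's lemma, $\Prob_z(z\in R_n)$ is upper semicontinuous in $z$, and $\Prob_z(z\in\Int R_n)$ is lower semicontinuous. On $B_m$ the former is thus at least $1-\alpha-1/m$, and the latter is at most $1-\alpha+1/m$. The two agree for almost every $z$, by Fubini's theorem and the equivalence of the laws. Hence, for each $n\ge N_m$, the first inequality in \eqref{e:baire} holds almost everywhere in $B_m$.

Now fix $\pi\in\cP$ and rational points $z^m\in B_m$. By Lemma \ref{l:generic} there are $n_m\ge N_m$ and orthogonal $U_m$ such that $z^m+mn_m^{-1/2}\B\subset B_m$ and
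\[
g_m(h):=\sqrt{n_m}\,U_m^T[G(z^m+U_mh/\sqrt{n_m})-G(z^m)]\to g_\pi(h)
\]
locally uniformly. Let $\mu_m$ be the law under $\Prob_{z^m}$ of
\[
y=\sqrt{n_m}\,U_m^T(\bar\xi_{n_m}-G(z^m)),\qquad C=\sqrt{n_m}\,U_m^T(R_{n_m}-z^m).
\]
For $z=z^m+U_mh/\sqrt{n_m}$, the likelihood ratio of the sample under $\Prob_z$ relative to $\Prob_{z^m}$ is $\ell(y,g_m(h))$. Hence $\Prob_z(z\in R_{n_m})=p_{\mu_m}(h,g_m(h))$, and this is within $1/m$ of $1-\alpha$ for almost every $h\in m\B$. Also $\mu_m(\diam C>r_i)\le1/i$ for $i\le m$, because $z^m$ lies in the closure of $\cG_i$. By Lemma \ref{l:cont} and lower semicontinuity of the diameter, any limit point of $(\mu_m)$ belongs to $\cE_0(\pi)$.
\end{proof}

The next lemma constructs the oscillations. Each is a sum of $K$ waves, and the boundary of an admissible set can resonate with essentially only one of them at a time. We use van der Corput's estimates \cite[Chapter V, \S4]{Zyg}. If $\psi$ is convex or concave on an interval and $|\psi'|\ge\lambda$ there, then $|\int ae^{i\psi}|\le c\lambda^{-1}(\sup|a|+\operatorname{Var}a)$, where $\operatorname{Var}$ is total variation. If instead $\psi$ is smooth and $|\psi''|\ge\lambda$, the bound holds with $\lambda^{-1/2}$ in place of $\lambda^{-1}$.

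\begin{lemma}\label{l:osc}
Let $K$ be a power of $2$. For integers $\Lambda\ge2$ there are smooth functions $\phi_\Lambda$ and $W_\Lambda$ of $h'$ with the following properties as $\Lambda\to\infty$.
\begin{enumerate}
\item[(a)] $\nabla\phi_\Lambda\to0$ locally uniformly, $|\partial_1^2\phi_\Lambda|\le\sqrt2$, and all other second derivatives of $\phi_\Lambda$ tend to $0$ uniformly.
\item[(b)] $|W_\Lambda|\le K$. In the weak$^*$ topology of $L^\infty$, $W_\Lambda\to0$ and $W_\Lambda\partial_1^2\phi_\Lambda\to c_K$, where the constants $c_K>0$ tend to infinity with $K$.
\item[(c)] For $M\ge1$ and $C\in\cC$, put
\[
I_\Lambda(C)=\sup_A\Big|\int_C\partial_1(AW_\Lambda)\,dh\Big|,
\]
where $A$ ranges over $1$-Lipschitz functions supported in $[-M,M]^q$ with $|A|\le1$. There is a constant $b$, depending only on $M$ and $q$, such that $I_\Lambda(C)\le bK$ for all $C$, and
\[
\limsup_{\Lambda\to\infty}\ \sup_{\diam C\le r}I_\Lambda(C)\le b\quad\text{for every }r>0.
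\]
If $q=2$, the last supremum is over elliptical sets only.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration along lines parallel to $e_1$ shows that a Lipschitz function $u$ supported in the cube satisfies
\begin{equation}\label{e:lines}
\Big|\int_C\partial_1u\,dh\Big|\le2(2M)^{q-1}\sup|u|.
\end{equation}
So the bound $I_\Lambda(C)\le bK$ follows from $|W_\Lambda|\le K$.

\emph{The case $q\ge3$.} The Rudin--Shapiro signs $s_k=\pm1$ satisfy $|\sum_{k=1}^Ks_ke^{ikt}|\le\sqrt{2K}$ for all $t$; see \cite{Rud}. Put
\[
W_\Lambda=\sum_{k=1}^Ks_k\cos(\Lambda^2h_1+k\Lambda h_2),\qquad \phi_\Lambda=-K^{-1/2}\Lambda^{-4}W_\Lambda .
\]
Then $\partial_1^2\phi_\Lambda=K^{-1/2}W_\Lambda$, and (a) is immediate. The Riemann--Lebesgue lemma gives (b) with $c_K=\sqrt K/2$.

For (c), fix $h_3,\dots,h_q$. The corresponding section of $C\cap[-M,M]^q$ has the form $\{(h_1,t):t\in J,\ u_-(t)\le h_1\le u_+(t)\}$, with $u_-$ convex and $u_+$ concave. After integrating in $h_1$, we must bound
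\[
\sum_{k=1}^K\Big|\int_JA(u(t),t)\,e^{i(\Lambda^2u(t)+k\Lambda t)}\,dt\Big|
\]
for $u=u_\pm$. The amplitude has variation at most $6M$. The right derivative $u'$ is monotone, so the sets
\[
J_k=\{t\in J:|\Lambda^2u'(t)+k\Lambda|<\Lambda/2\}
\]
are intervals, and they are pairwise disjoint. The $k$th integral is at most the length of $J_k$ plus $cM/\Lambda$, by van der Corput's estimate on the at most two intervals that make up $J\setminus J_k$. The sum is therefore at most $2M+cKM/\Lambda$. Integrating over $h_3,\dots,h_q$ proves (c).

\emph{The case $q=2$.} Put $W_\Lambda=\sum_{k=1}^K\cos(\Lambda^kh_1)$, and define $\phi_\Lambda$ by $\phi_\Lambda''=\tanh W_\Lambda$ and $\phi_\Lambda(0)=\phi_\Lambda'(0)=0$. If $f$ is continuous on the $K$-torus, then $f(\Lambda t,\dots,\Lambda^Kt)$ converges weak$^*$ to the mean of $f$, as one checks on characters. Let $X_K$ be a sum of $K$ cosines of independent uniform angles. Its law is symmetric, so $W_\Lambda$ and $\tanh W_\Lambda$ converge weak$^*$ to $0$. This gives (a), and it gives (b) with $c_K=E[X_K\tanh X_K]$. By the central limit theorem, $c_K\to\infty$.

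For (c), we may assume that $C$ is a nondegenerate ellipse of diameter at most $r$. Let $2w$ be its width in the direction $e_1$, and for $\lambda\ge1$ put $I(\lambda)=\int_C\partial_1(Ae^{i\lambda h_1})\,dh$. The area of $C$ is at most $2wr$, so $|I(\lambda)|\le4r\lambda w$. Next, parametrize the boundary by
\[
h_1(s)=a_0+w\cos s,\qquad h_2(s)=b_0+b_1\cos s+b_2\sin s,
\]
where $|b_1|,|b_2|\le r$. Green's formula gives
\[
|I(\lambda)|=\Big|\int_0^{2\pi}A(h(s))\,h_2'(s)\,e^{i\lambda w\cos s}\,ds\Big|.
\]
Applying van der Corput's estimates on eight equal arcs, we obtain $|I(\lambda)|\le c(r)(\lambda w)^{-1/2}$ when $\lambda w\ge1$. At most one of the numbers $\Lambda^kw$ lies in $(\Lambda^{-1/2},\Lambda^{1/2})$. By \eqref{e:lines}, the corresponding term of $W_\Lambda$ contributes at most $4M$. The other terms contribute at most $c(r)K\Lambda^{-1/4}$ in total.
\end{proof}

\begin{lemma}\label{l:step}
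If $\cE_j(\pi)\ne\emptyset$ for all $\pi\in\cP$, then $\cE_{j+1}(\pi)\ne\emptyset$ for all $\pi\in\cP$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat a dense set of $\pi$. So assume that $(\frac14+2\epsilon)I\preceq d\pi\preceq(\frac34-2\epsilon)I$ for some $\epsilon>0$. Fix $K$ and put
\[
\pi_\Lambda=\pi+\epsilon(\nabla\phi_\Lambda-\nabla\phi_\Lambda(0)),\qquad g_\Lambda=g_{\pi_\Lambda}.
\]
By Lemma \ref{l:osc}(a), $\pi_\Lambda\in\cP$ for large $\Lambda$, and $\pi_\Lambda\to\pi$. Choose $\mu_\Lambda\in\cE_j(\pi_\Lambda)$. Along a subsequence, $\mu_\Lambda$ converges to some $\mu^K\in\cE_j(\pi)$.

Write $k=\partial_{\theta_1}^j\ell$ and $Q_\Lambda=\partial_{\theta_1}^jp_{\mu_\Lambda}$. Let $\zeta$ be smooth and supported in a cube $[-M,M]^q$, and put $A_y(h)=\zeta(h)k(y,g_\Lambda(h))$. The function $Q_\Lambda(h,g_\Lambda(h))$ is constant almost everywhere, so
\[
0=\int Q_\Lambda(h,g_\Lambda(h))\,\partial_1(\zeta W_\Lambda)\,dh
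=\int\!\!\int_Ck(y,g_\Lambda(h))\,\partial_1(\zeta W_\Lambda)\,dh\,d\mu_\Lambda(y,C).
\]
The product rule turns this into
\begin{equation}\label{e:ibp}
\int\zeta W_\Lambda\,\ip{\nabla_\theta Q_\Lambda(h,g_\Lambda(h))}{\partial_1g_\Lambda(h)}\,dh
=\int\!\!\int_C\partial_1(A_yW_\Lambda)\,dh\,d\mu_\Lambda(y,C).
\end{equation}

On the left side, $\partial_1g_\Lambda=\partial_1g_\pi+\epsilon(\partial_1^2\phi_\Lambda)e_1+o(1)$ in $L^\infty$. By Lemma \ref{l:cont}, $\nabla_\theta Q_\Lambda(h,g_\Lambda(h))$ converges strongly in $L^1_{\rm loc}$. So by Lemma \ref{l:osc}(b), the left side of \eqref{e:ibp} tends to
\[
\epsilon c_K\int\zeta(h)\,\partial_{\theta_1}^{j+1}p_{\mu^K}(h,g_\pi(h))\,dh .
\]

On the right side, $A_y$ and its Lipschitz constant are bounded by $ce^{c\|y\|}$. Here $c$ depends on $\zeta$ and $j$, but not on $K$ or $\Lambda$, because the maps $g_\Lambda$ are $2$-Lipschitz and fix $0$. Split the integral according to whether $\diam C\le r_m$. Lemma \ref{l:osc}(c) and the Cauchy--Schwarz inequality show that the upper limit of its absolute value is at most $c(1+Km^{-1/2})$. Since $m$ is arbitrary,
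\[
\Big|\int\zeta(h)\,\partial_{\theta_1}^{j+1}p_{\mu^K}(h,g_\pi(h))\,dh\Big|\le\frac{c}{\epsilon c_K},
\]
with $c$ independent of $K$. The rules $\mu^K$ do not depend on $\zeta$. By Lemma \ref{l:cont}, any limit point of $\mu^K$ as $K\to\infty$ therefore belongs to $\cE_{j+1}(\pi)$.
\end{proof}

{\em Proof of Theorem \ref{t:no}.}
Suppose that $\cG$ is not meager, and take $\pi(h')=h'/2$. By Lemmas \ref{l:reduce} and \ref{l:step}, the decreasing compact sets $\cE_j(\pi)$ are all nonempty. Let $\mu$ belong to their intersection. For almost every $h$, the entire function $s\mapsto p_\mu(h,g_\pi(h)+se_1)$ has value $1-\alpha$ at $0$, and all its derivatives vanish there. Hence it is constant. Taking $s=-3h_1/2$ gives
\[
p_\mu\big(h,\,g_\pi(0,h_2,\dots,h_q)\big)=1-\alpha\quad\text{for almost every }h.
\]
Fix $h_2,\dots,h_q$ for which this holds for almost every $h_1$. The second argument of $p_\mu$ is then fixed. Since $C$ is bounded $\mu$-almost surely, dominated convergence shows that the left side tends to $0$ as $h_1\to\infty$. This contradicts $\alpha<1$. \endproof

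\section{Examples}\label{s:ex}

The examples below show that the results cannot be improved in several directions.

\medskip
\noindent\textbf{The order of the coverage error.} Let $S=\R_+$, $O=(-1,1)$ and $F(x,\xi)=x+x^2-\xi$, with $\xi$ standard normal. Then $z_0=0$. Put $Y=\sqrt n\,\bar\xi_n$. On $\cA_n$, the statistic $\sqrt n\,V_nz_n$ equals $Y$ when $Y\le0$, and it equals $Y+n^{-1/2}Y^2+O(Y^3/n)$ when $Y>0$. The sample standard deviation $s_n$ is independent of $Y$, with $E(s_n-1)=O(1/n)$ and $E(s_n-1)^2=O(1/n)$. Let $a=\chi^2_1(\alpha)^{1/2}$, and let $\Phi$ be the standard normal distribution function. Conditioning on $s_n$ gives
\begin{align*}
\Prob(z_0\in R_n(\alpha))&=E\big[\Phi(as_n-a^2s_n^2n^{-1/2})-\Phi(-as_n)\big]+O(1/n)\\
&=1-\alpha-a^2\Phi'(a)\,n^{-1/2}+O(1/n).
\end{align*}
So the order $n^{-1/2}$ in Theorem \ref{t:region}(c) is attained, even for a polyhedron and Gaussian noise.

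\medskip
\noindent\textbf{The regularity assumption.} Let $S=\R^2_+$ and $F(x,\xi)=(x_1+x_2)(1,1)-\xi$, with $\xi\sim\mN(0,I)$. The normal map is positively homogeneous and vanishes only at $z_0=0$, and $f_0$ is monotone. Hence Assumptions \ref{a1}--\ref{a3} hold, and all of Theorem \ref{t:region} applies. The normal map is not injective on $\R^2_+$, so this problem is outside the scope of \cite{Lu}.

On the other hand, Assumption \ref{a2}(a) cannot be omitted. For $S=\R$ and $F(x,\xi)=x^3-\xi$ near $0$, with $\xi$ standard normal, we have $\sqrt n\,V_n(z_n-z_0)=3\sqrt n\,\bar\xi_n$. Its variance is $9$, whereas $\Sigma_0=1$.

\medskip
\noindent\textbf{The three requirements in Theorem \ref{t:no}.} Any two of convexity, exactness and diameter $O_p(n^{-1/2})$ can be achieved for every $S$ in the model of Section \ref{s:no}. Test inversion in the manner of Anderson and Rubin \cite{AR} gives the set
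\[
\{z:n\|G(z)-\bar\xi_n\|^2\le\chi^2_q(\alpha)\},
\]
which is exact and has diameter $O(n^{-1/2})$, but need not be convex. The ball of radius $(\chi^2_q(\alpha)/n)^{1/2}$ about $z_n$ contains this set, so its coverage is at least $1-\alpha$. The ball of radius $n^{-1/2}\log n$ about $z_n$, replaced by the empty set with probability $\alpha$, is convex and asymptotically exact.

\medskip
\noindent\textbf{Rectangles in the plane.} For $q=1$ every closed convex set is polyhedral, so exact intervals exist. For $q=2$ we show that Theorem \ref{t:no} does not extend to all convex regions. Let $S\subset\R^2$ be closed and convex, and let $z_0\notin S$. The unit vector $\nu(z)$ in the direction of $z-\Pi_S(z)$ is locally Lipschitz outside $S$. With probability tending to one $z_n\notin S$. In that case put $\nu_n=\nu(z_n)$, let $t_n$ be its rotation by a right angle, and define
\[
u_n(a)=a+\ip{\Pi_S(z_n+at_n)-x_n}{t_n}.
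\]
This function vanishes at $0$ and has slopes in $[1,2]$.

The projector is constant along outer normal rays. Also, the variational characterization of the projection gives
\[
|\ip{\Pi_S(z)-x_n}{\nu_n}|\le\|\nu(z)-\nu_n\|\,\|\Pi_S(z)-x_n\|.
\]
Together these facts yield
\[
G(z_n+at_n+b\nu_n)-G(z_n)=u_n(a)t_n+b\nu_n+O(a^2+b^2).
\]
Now $\sqrt n(G(z_0)-G(z_n))$ is standard normal, and the frame $(t_n,\nu_n)$ converges in probability to a fixed frame. Choose $w$ with $(2\Phi(w)-1)^2=1-\alpha$. Then the rectangle
\[
\{z_n+at_n+b\nu_n:\ |u_n(a)|\le w/\sqrt n,\ |b|\le w/\sqrt n\}
\]
has diameter $O(n^{-1/2})$ and is asymptotically exact at every $z_0\notin S$.

\end{document}
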